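\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\u}{\mathbf u}
\renewcommand{\v}{\mathbf v}
\renewcommand{\r}{\mathbf r}
\newcommand{\w}{\mathbf w}
\newcommand{\m}{\mathbf m}
\newcommand{\V}{\mathbf V}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[A variational proof of energy conservation]{A variational proof of energy conservation for inhomogeneous Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Yu that weak solutions of the density-dependent Euler equations conserve energy when the density is bounded and has Sobolev regularity, and the velocity has Besov regularity above $1/3$. Vacuum is allowed and nothing is assumed on the pressure. The kinetic energy is regularized as a maximum over divergence-free fields. This removes mollification in time and gives the energy equality at every time, the initial one included. Independently, we show that the second criterion stated in the preprint of Chen and Yu fails in part of its range.
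\end{abstract}

\maketitle

\section{Introduction}

Onsager \cite{O} predicted that an ideal incompressible flow conserves its kinetic energy if the velocity has more than one third of a derivative. For constant density this was established by Eyink \cite{Ey} and Constantin--E--Titi \cite{CET}, and Isett \cite{I} showed that the exponent cannot be lowered.

We are concerned with flows of variable density $\rho\ge0$ on the torus $\T=\R^N/\mathbb Z^N$, $N=2,3$. They are governed by
\begin{equation}\label{Euler}
\begin{split}
&\rho_t+\Dv(\rho\u)=0,\\
&(\rho\u)_t+\Dv(\rho\u\otimes\u)+\nabla P=0,\\
&\Dv\u=0,
\end{split}
\end{equation}
with the data
\begin{equation}\label{data}
\rho|_{t=0}=\rho_0,\qquad \rho\u|_{t=0}=\rho_0\u_0 .
\end{equation}
A weak solution satisfies \eqref{Euler} in distributions on $(0,T)\times\T$, and attains \eqref{data} in distributions as $t\to0$ outside a null set. The momentum equation will only be tested against divergence-free fields. We write $\m=\rho\u$ and
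\[
E(t)=\int_{\T}\rho|\u|^2\,dx=\int_{\T}\frac{|\m|^2}{\rho}\,dx ,
\]
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.

Two test functions have been used for this system. Leslie--Shvydkoy \cite{LS} take the quotient $\m^\e/\rho^\e$ of spatial mollifications. It is not divergence-free, so a hypothesis on the pressure is needed, and it degenerates at vacuum. Nguyen--Nguyen--Tang \cite{NNT} refine this method, but still assume $P\in L^{3/2}$ and the integrability of a negative power of $\rho$. See also \cite{IV} and \cite[Theorem 1.2]{LWY}. Feireisl et al.\ \cite{FGSW} mollify $\u$ in space and time. This permits vacuum, but calls for regularity in time.

The theorem of Chen--Yu \cite[Theorem 1.1]{CY} has none of these restrictions. (All references to \cite{CY} are to the arXiv version.) Its proof mollifies in space and time, applies Lions' commutator lemma to $(\rho\u)_t$ and a Besov commutator lemma to the convective term, and reaches $t=0$ by a separate argument with strong continuity and time cutoffs. The convective estimate there involves increments of $\u$ in time, and we do not see how to bound them from the hypotheses.

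Our aim is a direct proof of this theorem. We replace $E$ by
\begin{equation}\label{Eeps}
E_\e(t)=\max_{\Dv\w=0}\left\{\int_{\T}\big(2\m^\e\cdot\w-\rho^\e|\w|^2\big)\,dx-\e^{1+2\alpha}\|\w\|_{L^{9/2}}^2\right\},
\end{equation}
where the mollification is in space only and $\alpha$ is the Besov exponent of $\u$. Without the constraint and the last term, the maximizer would be the test function of \cite{LS}. The dual form of the kinetic energy is familiar from optimal transport \cite{BB}. Formula \eqref{Eeps} deals with the three difficulties of the problem together.

\subsubsection*{The time derivative}
A maximum is differentiated with the maximizer held fixed. This is the envelope principle; see \cite{MS}. Thus the test function is never differentiated in time, and no commutator in time arises.

\subsubsection*{Pressure and vacuum}
The constraint removes the pressure. The last term in \eqref{Eeps} controls the maximizer where the density vanishes. Comparing the maximizer with $\u^\e$ reduces the flux to that of \cite{CET}, up to an error handled by H\"older's inequality.

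\subsubsection*{The initial time}
The inequality $E_\e\le E$ holds at every time. It excludes a drop of energy at an exceptional time, and lower semicontinuity excludes a rise.

\subsection{Main results}

The first statement is the theorem of Chen and Yu.

\begin{Theorem}\label{thm1}
Let $1\le p,q\le\infty$, $\frac1p+\frac3q\le1$ and $\alpha>\frac13$. Let $(\rho,\u)$ be a weak solution of \eqref{Euler}--\eqref{data} such that
\begin{equation}\label{hyp}
\begin{gathered}
\rho\in L^\infty((0,T)\times\T)\cap L^p(0,T;W^{1,p}(\T)),\\
\u\in L^q(0,T;B^{\alpha,\infty}_q(\T)),\qquad \sqrt\rho\,\u\in L^\infty(0,T;L^2(\T)).
\end{gathered}
\end{equation}
Then $(\rho,\m)$ has a representative that is weakly continuous from $[0,T]$ to $L^2(\T)$, and for this representative
\[
E(t)=\int_{\T}\rho_0|\u_0|^2\,dx\qquad\text{for every }t\in[0,T].
\]
\end{Theorem}

\begin{Remark}
The further hypothesis $\u_0\in L^2$ of \cite{CY} is not needed, and no energy inequality is assumed.
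\end{Remark}

A second criterion is stated in \cite[Theorem 1.2]{CY}. It asks only that $\rho$ be bounded, and takes $\u\in B^{\beta,\infty}_p(0,T;B^{\alpha,\infty}_q)$ with $p,q\ge3$, $2\alpha+\beta>1$ and $\alpha+2\beta>1$. We give no proof of that statement, because it is false in this generality.

\begin{Theorem}\label{thm2}
There are $\alpha>0$ and a nonzero field $\V\in C^\alpha(\mathbb T^3;\R^3)$ such that $\rho=1$, $\u=\V(x)/(1+t)$ is a weak solution of \eqref{Euler}.
\end{Theorem}

This solution is smooth in time with values in $C^\alpha$. It therefore meets all the hypotheses of the second criterion once $\beta$ is close to $1$, yet $E(t)=E(0)/(1+t)^2$.

\begin{Remark}
The second criterion is valid for $\alpha,\beta>\frac12$, by a standard computation. If $\v$ is a space-time mollification of $\u$ at scale $\e$, then
\[
\frac d{dt}\int_{\T}\big(2\m\cdot\v-\rho|\v|^2\big)\,dx=2\int_{\T}\rho(\u-\v)\cdot(\v_t+\u\cdot\nabla\v)\,dx .
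\]
The right side is $O(\e^{2\min(\alpha,\beta)-1})$ in $L^1_{\rm loc}(0,T)$, so $E$ is constant almost everywhere. Moreover $\u\in C([0,T];L^3)$ and $\rho$ is weak-$*$ continuous, so $E$ is continuous. We do not determine the exact range of validity.
\end{Remark}

The proof of Theorem \ref{thm1} occupies Sections \ref{sec2} and \ref{sec3}. Section \ref{sec4} contains the counterexample and is independent of them.

\section{Besov spaces and two commutator bounds}\label{sec2}

Lowering $\alpha$ if necessary, we assume $\frac13<\alpha<1$. We write $\|\cdot\|_s$ for the norm of $L^s(\T)$, and use the Besov norm
\[
\|f\|_{B^{\alpha,\infty}_q}=\|f\|_q+\sup_{z\ne0}|z|^{-\alpha}\|f(\cdot+z)-f\|_q .
\]
Since $q\ge3$ and $\alpha>N(\frac13-\frac29)$, the Sobolev embedding \cite[Chapter 3]{ST} gives
\begin{equation}\label{sob}
B^{\alpha,\infty}_q(\T)\subset B^{\alpha,\infty}_3(\T)\subset L^{9/2}(\T).
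\end{equation}

Let $\eta(z)=c\exp(-\sqrt{1+|z|^2})$ have integral one on $\R^N$. For $0<\e<1$ and periodic $f$, put
\[
\eta_\e(z)=\e^{-N}\eta(z/\e),\qquad f^\e=\eta_\e*f,\qquad \delta_zf(x)=f(x-z)-f^\e(x).
\]
Integrals in $x$ are over $\T$, and integrals in $z$ are over $\R^N$. The kernel is chosen so that
\begin{equation}\label{kernel}
|\nabla\eta_\e|\le\e^{-1}\eta_\e,\qquad \int\eta_\e(z)(|z|+\e)^k\,dz=C_k\e^k\quad(k\ge0).
\end{equation}
If $\|f(\cdot+z)-f\|_s\le M|z|^\gamma$ for all $z$, where $0<\gamma\le1$, then Minkowski's inequality and the formula $\nabla f^\e=\int\nabla\eta_\e(z)\,\delta_zf\,dz$ give
\begin{equation}\label{incr}
\|\delta_zf\|_s\le CM(|z|+\e)^\gamma,\qquad\|\nabla f^\e\|_s\le CM\e^{\gamma-1}.
\end{equation}

At a fixed time we abbreviate
\[
A=\|\u\|_{B^{\alpha,\infty}_q},\qquad K=(1+\|\nabla\rho\|_p)^{1/2}A .
\]
By \eqref{hyp} and $\frac1p+\frac3q\le1$, the function $AK^2$ is integrable on $(0,T)$. Constants $C$ may depend on $N,p,q,\alpha$ and the bound on $\rho$, but not on $t$ or $\e$.

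\begin{Lemma}\label{comm}
We have
\begin{gather}
\int\frac{|\m^\e-\rho^\e\u^\e|^2}{\rho^\e}\,dx\le C\e^{1+2\alpha}K^2,\label{c1}\\
\int\big|(\u\otimes\m)^\e-\u^\e\otimes\m^\e\big|\,|\nabla\u^\e|\,dx\le C\e^{3\alpha-1}AK^2 .\label{c2}
\end{gather}
\end{Lemma}

\begin{proof}
We use the identity of \cite{CET} in the form
\[
(fg)^\e-f^\e g^\e=\int\eta_\e(z)\,\delta_zf\,\delta_zg\,dz .
\]
Since $\rho\ge0$, we have $\int\eta_\e|\delta_z\rho|\,dz\le2\rho^\e$. Hence, by Cauchy--Schwarz,
\[
|\m^\e-\rho^\e\u^\e|^2\le2\rho^\e\int\eta_\e(z)\,|\delta_z\rho|\,|\delta_z\u|^2\,dz .
\]
Now \eqref{c1} follows from H\"older's inequality in $x$ with exponents $p,q,q$, together with \eqref{incr} and \eqref{kernel}.

For \eqref{c2}, let $\frac1\kappa=\frac1p+\frac1q$. The product rule for increments and periodicity give
\[
\|\m(\cdot+z)-\m\|_\kappa\le C(1+\|\nabla\rho\|_p)A|z|^\alpha .
\]
Apply H\"older's inequality to $|\delta_z\u|\,|\delta_z\m|\,|\nabla\u^\e|$ with exponents $q,\kappa,q$, and use \eqref{incr} and \eqref{kernel} again.
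\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We first fix the solution at exceptional times. Let $G\subset(0,T)$ be a set of full measure consisting of Lebesgue points of $t\mapsto(\rho,\m,\u\otimes\m)\in L^1(\T)$. We may assume that on $G$ the field $\u$ is divergence-free, $K$ is finite, and $\|\rho\|_\infty$ and $E$ are uniformly bounded, and that \eqref{data} is attained along $G$. For $s,t\in G$, equations \eqref{Euler} give
\begin{equation}\label{weak}
\int\rho\varphi\,dx\Big|_s^t=\int_s^t\!\!\int\m\cdot\nabla\varphi\,dx\,d\tau,\qquad
\int\m\cdot\phi\,dx\Big|_s^t=\int_s^t\!\!\int\u\otimes\m:\nabla\phi\,dx\,d\tau
\end{equation}
for all smooth $\varphi(x)$ and all smooth divergence-free $\phi(x)$.

For $t\in[0,T]\setminus G$, define $(\rho,\m)(t)$ as a weak $L^2$ limit of $(\rho,\m)(t_n)$ along some sequence $t_n\to t$ in $G$. At $t=0$ this limit is the initial datum. Then \eqref{weak} holds for all $s,t\in[0,T]$. The energy is the supremum of $\int(2\m\cdot\phi-\rho|\phi|^2)\,dx$ over all bounded fields $\phi$, so it is weakly lower semicontinuous in $(\rho,\m)$. Therefore
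\begin{equation}\label{lsc}
E(t)\le\sup_GE\qquad\text{for all }t\in[0,T].
\end{equation}

\medskip
\noindent\emph{Step 1. The derivative of $E_\e$.}
Let $X$ be the space of divergence-free fields in $L^{9/2}(\T)$. For $\w\in X$, let $L_\e(t,\w)$ be the expression in braces in \eqref{Eeps}. Averaging the inequality $2\m\cdot a-\rho|a|^2\le|\m|^2/\rho$, valid for every vector $a$, we find
\begin{equation}\label{upper}
L_\e(t,\w)\le E(t)-\e^{1+2\alpha}\|\w\|_{9/2}^2 .
\end{equation}
Thus $L_\e(t,\cdot)$ is concave, continuous and tends to $-\infty$ at infinity on the reflexive space $X$. It attains its maximum $E_\e(t)$, and $0\le E_\e(t)\le E(t)$. By \eqref{lsc} and \eqref{upper}, the maximizers lie in a ball of $X$ independent of $t$.

For fixed $\w\in X$, take $\varphi=(|\w|^2)^\e$ and $\phi=\w^\e$ in \eqref{weak}. This shows that $L_\e(\cdot,\w)$ is a primitive of
\[
\Pi(t,\w)=\int\big(|\w|^2\Dv\m^\e-2\w\cdot\Dv(\u\otimes\m)^\e\big)\,dx ,
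\]
where $\Dv(\u\otimes\m)_i=\partial_j(u_im_j)$. Since $\m$ and $\u\otimes\m$ are bounded in $L^1$, these primitives are uniformly Lipschitz for $\w$ in the ball above. Hence their maximum $E_\e$ is Lipschitz on $[0,T]$.

Let $t\in G$ be a point of differentiability of $E_\e$, and let $\w$ be a maximizer at time $t$. The function $E_\e-L_\e(\cdot,\w)$ is nonnegative and vanishes at $t$. As $t$ is a Lebesgue point of $\Pi(\cdot,\w)$, we conclude that
\begin{equation}\label{env}
E_\e'(t)=\Pi(t,\w).
\end{equation}
We keep this $t$ and this $\w$ in the next two steps.

\medskip
\noindent\emph{Step 2. The maximizer is close to $\u^\e$.}
Put $\r=\w-\u^\e$. The inequality $L_\e(t,\w)\ge L_\e(t,\u^\e)$ reads
\[
\int\rho^\e|\r|^2\,dx+\e^{1+2\alpha}\|\w\|_{9/2}^2\le2\int(\m^\e-\rho^\e\u^\e)\cdot\r\,dx+\e^{1+2\alpha}\|\u^\e\|_{9/2}^2 .
\]
Young's inequality, \eqref{c1} and \eqref{sob} then yield
\begin{equation}\label{close}
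\int\rho^\e|\r|^2\,dx\le C\e^{1+2\alpha}K^2,\qquad\|\r\|_{9/2}\le CK .
\end{equation}

\medskip
\noindent\emph{Step 3. The flux.}
Put $\sigma=3\alpha-1>0$. Integrating by parts and using \eqref{c2}, we obtain
\[
|\Pi(t,\u^\e)|=2\left|\int\big[(\u\otimes\m)^\e-\u^\e\otimes\m^\e\big]:\nabla\u^\e\,dx\right|\le C\e^\sigma AK^2 .
\]
Writing out the convolutions in $\Pi$ gives
\[
\Pi(t,\w)-\Pi(t,\u^\e)=\iint\nabla\eta_\e(z)\cdot\m(x-z)\,\big(|\r(x)|^2-2\r(x)\cdot\delta_z\u(x)\big)\,dx\,dz .
\]
Consider the measure $d\mu=\eta_\e(z)\rho(x-z)\,dx\,dz$, whose marginal in $x$ is $\rho^\e dx$. Since $|\nabla\eta_\e|\le\eta_\e/\e$,
\[
|\Pi(t,\w)-\Pi(t,\u^\e)|\le\frac2\e\int|\u(x-z)|\,\big(|\r|^2+|\r|\,|\delta_z\u|\big)\,d\mu .
\]
By \eqref{close}, \eqref{sob}, \eqref{incr} and the bound on $\rho$,
\begin{align*}
\|\r\|_{L^2(\mu)}&\le C\e^{\frac12+\alpha}K,&\|\r\|_{L^{9/2}(\mu)}&\le CK,\\
\|\delta_z\u\|_{L^3(\mu)}&\le C\e^\alpha A,&\|\u(x-z)\|_{L^{9/2}(\mu)}&\le CA .
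\end{align*}
H\"older's inequality, with all norms taken with respect to $\mu$, now gives
\begin{align*}
\int|\u|\,|\r|^2\,d\mu&\le\|\u\|_{L^{9/2}}\|\r\|_{L^2}^{6/5}\|\r\|_{L^{9/2}}^{4/5}\le C\e^{1+\frac25\sigma}AK^2,\\
\int|\u|\,|\delta_z\u|\,|\r|\,d\mu&\le\|\u\|_{L^{9/2}}\|\delta_z\u\|_{L^3}\|\r\|_{L^2}^{4/5}\|\r\|_{L^{9/2}}^{1/5}\le C\e^{1+\frac35\sigma}AK^2 .
\end{align*}
Together with \eqref{env}, this proves $|E_\e'|\le C\e^{2\sigma/5}AK^2$ almost everywhere. Consequently
\begin{equation}\label{osc}
\sup_{s,t\in[0,T]}|E_\e(t)-E_\e(s)|\le C\e^{2\sigma/5}\int_0^TAK^2\,dt\longrightarrow0\qquad\text{as }\e\to0 .
\end{equation}

\medskip
\noindent\emph{Step 4. Conclusion.}
If $t\in G$, then $\u(t)\in X$, and so
\[
E(t)\ge E_\e(t)\ge L_\e(t,\u(t))\longrightarrow E(t).
\]
By \eqref{osc}, $E$ equals a constant $E_*$ on $G$, and $E_\e(t)\to E_*$ for every $t\in[0,T]$. From $E_\e\le E$ and \eqref{lsc} we get $E_*\le E(t)\le E_*$ for every $t\in[0,T]$, including $t=0$. This is the energy equality.

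Finally we check that our representative is weakly continuous. For $\rho$ this follows from \eqref{weak}. Let $\bar\m$ be a weak limit point of $\m(s)$ as $s\to t$. By lower semicontinuity, $(\rho(t),\bar\m)$ has energy at most $E_*$. By \eqref{weak}, replacing $\m(t)$ with $\frac12(\m(t)+\bar\m)$ leaves $E_\e(t)$ unchanged, so this average has energy at least $E_*$. Strict convexity forces $\bar\m=\m(t)$. \qed

\begin{Remark}
One may instead prescribe a divergence-free $\u_0\in L^2$, and impose the initial momentum only against divergence-free fields. The conclusion is the same. Indeed, $E_\e(0)$ can then be computed from $(\rho_0,\rho_0\u_0)$. Comparing with smooth divergence-free approximations of $\u_0$, as in Step 4, gives $E_*=\int\rho_0|\u_0|^2\,dx$.
\end{Remark}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

It suffices to find a nonzero divergence-free $\V\in C^\alpha(\mathbb T^3)$ such that
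\begin{equation}\label{profile}
\Dv(\V\otimes\V)+\nabla Q=\V
\end{equation}
for some distribution $Q$, since we can then take $P=Q/(1+t)^2$. We use convex integration \cite{DS}, adding one rank-one tensor at a time in the manner of Nash \cite{N}. Steady solutions without the term on the right of \eqref{profile} were constructed in \cite{CS,EPP}. Norms of matrices are maxima over the entries.

\begin{Lemma}\label{step}
There are absolute constants $C$ and $n\ge2$ such that the following holds for all large $\Lambda$. Let $\xi\in\R^3$ with $1\le|\xi|\le2$. Let $\V$ be smooth and divergence-free, let $b\ge0$ be smooth, and suppose $\|\V\|_{C^1},\|b\|_{C^1}\le\Lambda$. Then there are a smooth divergence-free field $\w$ and a smooth symmetric matrix field $S$ with
\begin{gather}
\Dv(\V\otimes\w+\w\otimes\V+\w\otimes\w-b\,\xi\otimes\xi)-\w=\Dv S,\label{stepeq}\\
\|\w\|_{C^0}\le C\|b\|_{C^0}^{1/2},\qquad\|S\|_{C^0}\le\Lambda^{-1},\qquad\|\V+\w\|_{C^1}+\|S\|_{C^1}\le\Lambda^n.\notag
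\end{gather}
\end{Lemma}

\begin{proof}
Take a partition of unity $\sum_{j=1}^J\chi_j^2=1$ with bounded overlap, where $\chi_j$ is supported in a cube of side comparable to $\Lambda^{-3}$ centered at $x_j$. We may arrange that $J\le C\Lambda^9$, $\|\chi_j\|_{C^1}\le C\Lambda^3$ and $\|\chi_j\|_{C^2}\le C\Lambda^6$.

Let $\lambda\ge\Lambda^6$, to be fixed below. Choose $k_j\in\R^3$ orthogonal to both $\xi$ and $\V(x_j)$, with $|k_j|=j\lambda$. Put $a_j=\sqrt{2b(x_j)}$ and, on the $j$th cube, $\theta_j=k_j\cdot(x-x_j)$. Define
\[
\w=\sum_j\curl\Big(a_j\chi_j\sin\theta_j\,\frac{\xi\times k_j}{|k_j|^2}\Big),\qquad\w_j=a_j\chi_j\cos\theta_j\,\xi,\qquad\tilde\w=\sum_j\w_j .
\]
Then $|\w-\tilde\w|\le C\Lambda^{-3}\|b\|_{C^0}^{1/2}$, which gives the bound on $\|\w\|_{C^0}$. On each cube, $\V$ and $b$ vary by at most $C\Lambda^{-2}$. Hence the tensor in \eqref{stepeq} equals $\Sigma+S_1$, where $\|S_1\|_{C^0}\le C\Lambda^{-3/2}$ and
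\[
\Sigma=\sum_j\big(\V(x_j)\otimes\w_j+\w_j\otimes\V(x_j)\big)+\tilde\w\otimes\tilde\w-\sum_jb(x_j)\chi_j^2\,\xi\otimes\xi .
\]

The last sum cancels the non-oscillating part of $\tilde\w\otimes\tilde\w$. What remains of that product consists of multiples of $\xi\otimes\xi$ with phases $2\theta_j$ and $\theta_i\pm\theta_j$, $i\ne j$. By the choice of the $k_j$, no derivative falls on a phase when we compute $\Dv\Sigma$. So $F=\Dv\Sigma-\w$ has mean zero and is a sum of at most $CJ^2$ terms $g(x)\cos(k\cdot x+c)$. In each term $|k|\ge\lambda$, the amplitude $g$ is supported in one cube, and $\|g\|_{C^1}$ is at most a fixed power of $\Lambda$, independently of $\lambda$. One integration by parts gives
\[
\|F\|_{C^0}\le\Lambda^{C},\qquad\|F\|_{H^{-1}}\le\Lambda^{C}\lambda^{-1}.
\]

Solve $\Delta\v=F$ and put $S_2=\nabla\v+(\nabla\v)^{T}-(\Dv\v)I$, so that $\Dv S_2=F$. By the Gagliardo--Nirenberg inequality and elliptic regularity,
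\[
\|S_2\|_{C^0}\le C\|S_2\|_{L^2}^{1/4}\|S_2\|_{W^{1,6}}^{3/4}\le\Lambda^{C'}\lambda^{-1/4},
\]
with $C'$ absolute. Take $\lambda=\Lambda^{4C'+8}$ and $S=S_1+S_2$. Then \eqref{stepeq} holds and $\|S\|_{C^0}\le\Lambda^{-1}$. All amplitudes and frequencies are now bounded by fixed powers of $\Lambda$, and $\|S_2\|_{C^1}\le C\|F\|_{C^1}$. This gives the $C^1$ bounds.
\end{proof}

Let $\nu=n^9+1$. Call $(\V,R)$ \emph{admissible at level $\Lambda$} if $\V$ is smooth and divergence-free, $R$ is smooth and symmetric, $\Dv(\V\otimes\V-R)-\V$ is a gradient, and
\[
\|\V\|_{C^1}+2\|R\|_{C^1}\le\Lambda,\qquad\|R\|_{C^0}\le9\Lambda^{-1/\nu}.
\]
Given such a pair, put $d=\|R\|_{C^0}$ and write
\[
3dI-R=\sum_i(d-R_{ii})\,e_i\otimes e_i+\sum_{i<j,\ \pm}\frac{d\mp R_{ij}}2\,(e_i\pm e_j)\otimes(e_i\pm e_j).
\]
These are nine terms $b\,\xi\otimes\xi$ with $0\le b\le2d$ and $\|b\|_{C^1}\le\Lambda$. Apply Lemma \ref{step} to them in succession, with parameters $\Lambda,\Lambda^n,\dots,\Lambda^{n^8}$, each time replacing $\V$ by $\V+\w$. Let $\V'$ be the final field and $R'$ the sum of the nine tensors $S$. Adding the identities \eqref{stepeq} shows that $(\V',R')$ is admissible at level $\Lambda^\nu$. Moreover $\|\V'-\V\|_{C^0}\le C\Lambda^{-1/(2\nu)}$.

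For a large integer $M$, the pair
\[
\V_0=\cos(2\pi Mx_2)\,e_1,\qquad R_0=-\frac{\sin(2\pi Mx_2)}{2\pi M}\,(e_1\otimes e_2+e_2\otimes e_1)
\]
is admissible at level $\Lambda_0=M^2$. Iterating, we obtain pairs $(\V_s,R_s)$ at levels $\Lambda_s=\Lambda_0^{\nu^s}$. By interpolation,
\[
\|\V_{s+1}-\V_s\|_{C^\alpha}\le C\Lambda_s^{\alpha\nu-(1-\alpha)/(2\nu)} .
\]
Fix $\alpha>0$ so small that the exponent is negative. Then $\V_s$ converges in $C^\alpha$ to a field $\V$, which solves \eqref{profile} because $R_s\to0$ uniformly. For large $M$ we have $\|\V-\V_0\|_{C^0}<1$, and so $\V\ne0$. \qed

\end{document}
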